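# NILPOTENT CONES AND THE ADHM EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nilpotent cones of Hodge theory on period domains, in every weight and any number of variables. Each $\mathbb R$-split nilpotent orbit is the cohomology of a canonical polarized complex of $\mathrm{SL}_2$-orbits. The complexes that occur are the nondegenerate solutions of an explicit system of quadratic matrix equations.

In two variables these are the ADHM equations for torus-invariant instantons, and we solve them. The two orderings of the variables give two representations of $\mathrm{SL}_2\times\mathrm{SL}_2$. A pair of representations occurs if and only if it satisfies a Bruhat inequality. The orbits with a given pair are parameterized by a slice of a Schubert stratum, modulo a compact group. This determines the possible Hodge diamonds along the faces of a two-variable cone.

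## 1. Introduction

Consider a polarized variation of Hodge structure on $(\Delta^*)^r$ with unipotent monodromy. Schmid [19] showed that near the origin it is governed by a nilpotent orbit

$$\exp(z_1N_1+\cdots+z_rN_r)F, \tag{1.1}$$

where the $N_i$ are the logarithms of the monodromies. Their positive combinations form the *nilpotent cone*. The limit mixed Hodge structure can be made $\mathbb R$-split without changing the $N_i$ [7], and we assume this throughout.

When $r=1$, such an orbit is an $\mathrm{SL}_2$-orbit, and these are classified in [19, 17]. When $r>1$, Cattani, Kaplan and Schmid [7] attach to (1.1) a representation of $\mathrm{SL}_2^r$. It describes the orbit only asymptotically, and it depends on the ordering of the variables.

Brosnan, Pearlstein and Robles [5] proposed two ways to classify the cones themselves. One is to fit a cone inside an open orbit of a Levi subgroup, which they carry out for examples of weight two. The other is to deform an $\mathrm{SL}_2^r$-orbit as a Deligne system, which gives a nilpotent orbit after the cone is narrowed. They end by asking how the $\mathrm{SL}_2^r$-representation depends on the ordering. Kerr, Pearlstein and Robles [14] then determined which Hodge diamonds can occur on a cone and on *one* of its faces. They call the simultaneous possibilities for all faces *polarizable cubes*, and compute them in special cases.

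Our first result, Theorem 3.2, constructs every cone. The irreducible $\mathrm{SL}_2^r$-orbits are modeled on the rings $S_\alpha=H^*(\mathbb P^{\alpha_1}\times\cdots\times\mathbb P^{\alpha_r})$, which are linked by restriction maps $\rho_i$ and Gysin maps $\gamma_i$. We show that every orbit (1.1) is the cohomology of a complex

$$\Big(\bigoplus_\alpha E_\alpha\otimes S_\alpha,\quad d=\sum_i a_i\otimes\rho_i+b_i\otimes\gamma_i\Big). \tag{1.2}$$

The matrices $a_i,b_i$ satisfy anticommutation relations and finitely many positivity conditions. They are unique up to isometry, and every solution gives an orbit polarized on the whole cone. The identification is exact, and it includes the Hodge metric (Corollary 3.9). The complex (1.2) has the shape of Steenbrink's weight complex [20], but it is built without any degenerating variety.

Our second result, Theorem 4.1, solves the equations when $r=2$. Let $R_1,R_2$ be the representations of $\mathrm{SL}_2\times\mathrm{SL}_2$ for the two orderings, and let $U_1,U_2$ be the standard representations of the factors. On each diagonal of the Hodge diamond, the pairs that occur are exactly those for which

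$$R_1-R_2=(U_1-U_2)\otimes P \tag{1.3}$$

with $P$ a true, rather than virtual, representation. We also parameterize all orbits with a given pair. This answers the question of [5] in two variables and gives a necessary condition in general (Corollary 4.9). It also determines the polarizable $2$-cubes of every period domain (Corollary 4.8).

We work over $\mathbb R$ and up to the full isometry group of the polarization. We make no claim about which cones are rational or come from geometry.

The proofs use two results from Hodge theory, recalled in §2: the descent lemma of [8], and a lemma of Deligne, Saito and Guillén–Navarro Aznar [18, 11]. Section 3 is modeled on the correspondence of Bernstein–Gelfand–Gelfand [3]. Its rank formula resembles the signed barcodes of [4]. Section 4 uses the ADHM equations [2] and follows Donaldson's passage to complex moduli [9, 16]. Lemma 4.6 is a matrix form of the description of equivariant bundles on $\mathbb P^2$ by Penacchio and Kapranov (see [12]). We prove the graded and real statements that we need. Examples are in §5.

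## 2. Lefschetz modules

This section translates nilpotent orbits into linear algebra. Apart from signs, the language is that of [6, 1].

2.1. **Polarizations.** Let $\Bbbk=\mathbb R$ or $\mathbb C$. A *form* on a finite-dimensional graded space $V=\bigoplus V_k$ is a nondegenerate sesquilinear form $Q$ that pairs $V_k$ with $V_{-k}$ and satisfies $Q(v,u)=(-1)^k\overline{Q(u,v)}$ for $u\in V_k$. Adjoints are defined by $Q(Tu,v)=Q(u,T^\dagger v)$. We call $T$ *skew* if $T^\dagger=-T$.

A skew operator $N$ of degree $2$ *polarizes* $V$ if, for all $k\ge0$:

- $N^k:V_{-k}\to V_k$ is bijective (hard Lefschetz);
- $Q(v,N^kv)>0$ for all nonzero $v\in V_{-k}\cap\ker N^{k+1}$.

The first condition extends $N$ and the grading to an action of $\mathrm{SL}_2$ preserving $Q$. Let $N^-$ be its lowering operator, and put $\mathbf w_N=e^Ne^{-N^-}e^N$. The second condition then says that $Q(\cdot,\mathbf w_N\cdot)$ is positive definite. In particular, tensor products of polarized spaces are polarized.

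*Definition* 2.1. A *Lefschetz module* is a graded space with a form and commuting skew operators $x_1,\dots,x_r$ of degree $2$, such that $N(t)=\sum t_ix_i$ polarizes it for all $t\in\mathbb R_{>0}^r$. We write $h_t=Q(\cdot,\mathbf w_{N(t)}\cdot)$.

2.2. **Nilpotent orbits.** Let (1.1) have weight $n$, polarization $Q$ and Deligne bigrading $V^{p,q}$. The $N_i$ need not be linearly independent. Place $V^{p,q}$ in degree $n-p-q$, and equip

$$V(m)=\bigoplus_{q-p=m}V^{p,q}$$

with $x_i=N_i$ and the form $\mathbf i^{-m}Q(u,\bar v)$. The real points of $V(0)$ form a real Lefschetz module, and each $V(m)$ with $m>0$ is a complex one. The degrees of $V(m)$ are congruent to $n+m$ modulo $2$, and $h_t$ is the Hodge metric of $e^{\mathbf iN(t)}F$.

Conversely, every finite family of such modules comes from an $\mathbb R$-split nilpotent orbit ([7], [6, Theorem 3.1]). So it suffices to classify Lefschetz modules up to isometry.

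2.3. **Descents.** Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$, and put $\mathbf 1=\sum e_i$. For a Lefschetz module $V$ and $\beta\in\mathbb N^r$, let $M_\beta=x^\beta V$. Give $x^\beta v$ the degree $\deg v+|\beta|$, and give $M_\beta$ the form $(x^\beta u,x^\beta v)\mapsto Q(u,x^\beta v)$.

**Theorem 2.2** (Descent lemma [8, Lemma 1.16], [6, Theorem 3.2])**.** *Each $M_\beta$ is a Lefschetz module.*

Multiplication by $x_i$ is a surjection $\varphi_i:M_\beta\to M_{\beta+e_i}$. Inclusion is an injection $\psi_i:M_{\beta+e_i}\to M_\beta$. Both have degree $1$, and $\varphi_i^\dagger=\psi_i$, $\psi_i^\dagger=-\varphi_i$.

For $\beta\in\mathbb Z^r$, define the space $M_\beta$ by replacing the negative entries of $\beta$ by zero. The same rules then give commuting operators $\varphi_i,\psi_i$ on $M=\bigoplus_{\beta\in\mathbb Z^r}M_\beta$, with $\varphi_i\psi_i=x_i$.

*Example* 2.3. For $\alpha\in\mathbb N^r$, let

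$$S_\alpha=\Bbbk[y_1,\dots,y_r]/(y_1^{\alpha_1+1},\dots,y_r^{\alpha_r+1}),\qquad Q(y^\beta,y^{\alpha-\beta})=(-1)^{|\beta|}.$$

The other pairings of monomials are zero, and the unit $1_\alpha$ has degree $-|\alpha|$. With the operators $y_i$, this is the Lefschetz module of the irreducible representation of $\mathrm{SL}_2^r$ of highest weight $\alpha$.

Let $\rho_i:S_\alpha\to S_{\alpha-e_i}$ be the projection, taken to be zero if $\alpha_i=0$. Let $\gamma_i:S_\alpha\to S_{\alpha+e_i}$ be multiplication by $y_i$. These are commuting operators of degree $1$ on $S=\bigoplus S_\alpha$, and

$$\rho_i\gamma_i=y_i,\qquad \rho_i^\dagger=\gamma_i,\qquad\gamma_i^\dagger=-\rho_i.$$

The $1_\alpha$ form a basis of $S$ over $\Bbbk[\gamma_1,\dots,\gamma_r]$. The resulting operators $\partial_i=\partial/\partial\gamma_i$ commute with all the $\rho_j$.

2.4. **Differentials.** Let $A$ be bigraded, with a form pairing the bidegrees $(j,k)$ and $(-j,-k)$, of parity $(-1)^{j+k}$. Let $L,N$ be commuting skew operators of bidegrees $(2,0)$ and $(0,2)$. The pair $(L,N)$ *polarizes* $A$ if each operator satisfies hard Lefschetz for its own degree and $h=Q(\cdot,\mathbf w_L\mathbf w_N\cdot)$ is positive definite.

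**Lemma 2.4** ([18, 11])**.** *Suppose $(L,N)$ polarizes $A$. Let $d$ be a skew operator of bidegree $(1,1)$ that commutes with $L$ and $N$, with $d^2=0$. Then $(L,N)$ polarizes $\ker d/\operatorname{im}d$, whose metric is the subquotient metric of $h$.*

*Proof.* We may assume $d\ne0$. Under $\mathrm{SL}_2\times\mathrm{SL}_2$, the operator $d$ is a highest weight vector of a copy $\mathcal D$ of $\Bbbk^2\boxtimes\Bbbk^2$ in $\operatorname{End}A$. Its $h$-adjoint is $d^*=-\mathbf w^{-1}d\mathbf w\in\mathcal D$, where $\mathbf w=\mathbf w_L\mathbf w_N$.

The representation $\mathrm{Sym}^2\mathcal D$ is the sum of an invariant line and the irreducible representation generated by $d\cdot d$. The anticommutator map kills the latter. So $dd^*+d^*d$ is invariant, and the harmonic vectors form a subrepresentation. Restrict $Q$ and $h$ to it. □

## 3. Classification of nilpotent cones

We state the classification in §3.1. The constructions in the two directions are in §3.2 and §3.3, and §3.4 shows that they are inverse.

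3.1. **ADHM data.**

*Definition* 3.1. An *ADHM datum* consists of graded spaces $E_\alpha=\bigoplus_jE^j_\alpha$ with forms, indexed by $\alpha\in\mathbb N^r$ and almost all zero, together with operators of degree $1$

$$a_i:E_\alpha\to E_{\alpha-e_i},\qquad b_i:E_\alpha\to E_{\alpha+e_i}.$$

Here $a_i=0$ when $\alpha_i=0$. Put $L_i=a_ib_i$. We require:

(D1) $a_i^\dagger=-b_i$ and $b_i^\dagger=a_i$.

(D2) The $2r$ operators square to zero and anticommute, except that $a_ib_i+b_ia_i=0$ is imposed only on the $E_\alpha$ with $\alpha_i>0$.

(D3) For each $j\in\{1,\dots,r\}$, the operator $\sum_{i\ne j}L_i$ polarizes every $E_\alpha$.

By (D1) and (D2), the $L_i$ are skew, have square zero, and commute with all the $a_j$ and $b_j$. Thus (D3) forces $E^j_\alpha=0$ for $|j|\ge r$.

Let $C(E)$ be the space (1.2). It is bigraded by the degree in $E$, which we call cohomological, and the degree in $S$. The operator $d$ is skew, and

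$$d^2=\sum_i(a_ib_i+b_ia_i)\otimes y_i=0,$$

because $y_i$ vanishes on $S_\alpha$ when $\alpha_i=0$.

**Theorem 3.2.** *For every ADHM datum $E$, the complex $C(E)$ has cohomology only in degree zero. This cohomology $H(E)$, with the induced form and the operators $y_i$, is a Lefschetz module.*

*The assignment $E\mapsto H(E)$ is a bijection from isometry classes of ADHM data to isometry classes of Lefschetz modules.*

3.2. **From data to cones.**

**Lemma 3.3.** *Suppose that $E$ satisfies* (D1) *and* (D2)*, and is polarized by a sum $L$ of some of the $L_i$. Then $C(E)$ has cohomology only in degree zero, and $H(E)$ is a Lefschetz module.*

*Proof.* For $t\in\mathbb R^r_{>0}$, the pair $(L,\sum t_iy_i)$ polarizes $C(E)$. By Lemma 2.4 it polarizes the cohomology. Now

$$d(a_i\partial_i)+(a_i\partial_i)d=(a_ib_i+b_ia_i)\gamma_i\partial_i+a_ib_i=L_i,$$

since $\partial_i=0$ when $\alpha_i=0$. So $L$ acts as zero on cohomology. Hard Lefschetz for $L$ leaves only degree zero. □

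For $c\in\mathbb N^r$, put $C[c]=\bigoplus_\alpha E_{\alpha+c}\otimes S_\alpha$. This is the complex of the shifted datum $(E_{\alpha+c})_\alpha$, so Lemma 3.3 applies to it. There are chain maps $\rho_i:C[c]\to C[c+e_i]$ and $\gamma_i:C[c+e_i]\to C[c]$.

**Lemma 3.4.** *Let $E$ be an ADHM datum and $V=H(E)$. Then $\gamma^c$ identifies $H^0(C[c])$ with the descent $M_c$ of $V$. Under this identification, $\rho_i=\varphi_i$ and $\gamma_i=\psi_i$.*

*Proof.* The map $\rho_j:C[c]\to C[c+e_j]$ is onto, with kernel $\bigoplus E_{\alpha+c}\otimes y_j^{\alpha_j}S_\alpha$. Filter this kernel by $\alpha_j$. Each graded piece is a complex (1.2) in the other $r-1$ variables. Condition (D3) for the index $j$ allows us to apply Lemma 3.3 to it.

The kernel therefore has $H^1=0$, and $\rho_j$ is onto on $H^0$. Its adjoint $\gamma_j$ is then injective on $H^0$. Since $\gamma^c\rho^c=y^c$, the lemma follows. □

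3.3. **From cones to data.** Let $\Lambda$ be the exterior algebra on $\xi_1,\eta_1,\dots,\xi_r,\eta_r$, graded by the exterior degree minus $r$. Give it the tensor product of the forms on the $\Lambda(\xi_i,\eta_i)$ whose nonzero values on monomials are

$$Q(1,\xi_i\eta_i)=-Q(\xi_i\eta_i,1)=Q(\xi_i,\xi_i)=Q(\eta_i,\eta_i)=1.$$

The left multiplications satisfy $\xi_i^\dagger=-\eta_i$ and $\eta_i^\dagger=\xi_i$. The operator $L_s=\sum s_i\xi_i\eta_i$ polarizes $\Lambda$ for all $s\in\mathbb R^r_{>0}$. Assign weights to the monomials $\omega\in\Lambda$ by $\operatorname{wt}\xi_i=e_i$ and $\operatorname{wt}\eta_i=-e_i$.

Given a Lefschetz module $V$ and $\alpha\in\mathbb N^r$, define

$$K_\alpha=\bigoplus_\omega M_{\alpha+\mathbf 1+\operatorname{wt}\omega}\otimes\omega,\qquad\delta=\sum_i\varphi_i\xi_i+\psi_i\eta_i,\qquad E_\alpha(V)=H(K_\alpha,\delta).$$

Thus $K_\alpha$ is a direct summand of the Koszul complex of the operators $\varphi_i,\psi_i$ on $M$. It involves only the $M_\beta$ with $\beta\in\mathbb N^r$. Grade $E_\alpha(V)$ by the degree in $\Lambda$. Let $a_i$ be induced by $\xi_i$ when $\alpha_i>0$, and let $b_i$ be induced by $\eta_i$.

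**Lemma 3.5.** *The space $E_\alpha(V)$ is concentrated in degree zero for the grading that comes from the $M_\beta$. Moreover, $E(V)$ is an ADHM datum.*

*Proof.* By Theorem 2.2, the pair $(L_s,\sum x_i)$ polarizes $K_\alpha$. The differential $\delta$ is skew, so by Lemma 2.4 this pair polarizes $E_\alpha(V)$. But $x_i=\varphi_i\psi_i$ acts as zero on Koszul cohomology. Hard Lefschetz for $\sum x_i$ gives the first claim. It follows that $L_s=\sum s_iL_i$ polarizes $E_\alpha(V)$.

Conditions (D1) and (D2) are inherited from $\Lambda$. For (D3), fix $j$, put $L'=\sum_{i\ne j}L_i$, and write $\delta=\delta_j+\delta'$ with $\delta_j=\varphi_j\xi_j+\psi_j\eta_j$. The complex $(K_\alpha,\delta_j)$ is a sum of complexes

$$M_\beta\to M_{\beta+e_j}\oplus M_{\beta-e_j}\to M_\beta,\qquad\beta_j=\alpha_j+1.$$

These have only middle cohomology, because $\psi_j$ is injective and $\varphi_j$ is onto. Hence $E_\alpha(V)=H(H(K_\alpha,\delta_j),\delta')$, compatibly with $L'$. Also, $\xi_j\eta_j$ acts as zero on $H(K_\alpha,\delta_j)$.

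Applying Lemma 2.4 to $\delta_j$ and then to $\delta'$, we find that $L'$ satisfies hard Lefschetz on $E_\alpha(V)$. The form $Q(\cdot,\mathbf w_{L'}\cdot)$ is therefore nondegenerate. It is a limit of the positive forms $Q(\cdot,\mathbf w_{L_s}\cdot)$, so it is positive definite. □

3.4. **Proof of Theorem 3.2.** In view of Lemmas 3.3 and 3.5, it remains to prove the next two propositions.

**Proposition 3.6.** *For every Lefschetz module $V$, there is an isometry $H(E(V))\cong V$.*

*Proof.* Consider

$$T=\bigoplus_\alpha K_\alpha\otimes S_\alpha,\qquad D=\sum_i(\varphi_i-\rho_i)\xi_i+(\psi_i-\gamma_i)\eta_i,$$

with the product form. Its cohomological degree is the degree in $\Lambda$. Its second degree is the sum of the degrees in $M$ and in $S$. We compute its cohomology in two ways.

First, $T$ is a direct summand of the Koszul complex of the operators $\varphi_i-\rho_i$ and $\psi_i-\gamma_i$ on $M\otimes S$. The $\psi_i-\gamma_i$ form a regular sequence, with quotient $\bigoplus_\alpha M\otimes1_\alpha$. Since the $\varphi_i$ are locally nilpotent, each $\varphi_i-\rho_i$ is onto on the common kernel of the earlier ones in this quotient. The common kernel of all of them consists of the vectors $\sum_\alpha\varphi^\alpha m\otimes1_\alpha$ with $m\in M$.

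The summand $T$ corresponds to $m\in M_0=V$. So the cocycles

$$z(v)=\sum_\alpha\varphi^\alpha v\otimes\eta_1\cdots\eta_r\otimes1_\alpha$$

define a graded isomorphism $V\to H(T)$. It is an isometry, since $Q(1_\alpha,1_\alpha)=0$ for $\alpha\ne0$. The operator $x_i-y_i=\varphi_i\psi_i-\rho_i\gamma_i$ lies in the ideal generated by the Koszul operators. So it vanishes on $H(T)$, and $z$ intertwines $x_i$ with $y_i$.

Second, $\delta$ raises the $M$-degree by one and preserves the $S$-degree, while $D-\delta$ does the reverse. Let $T'\subset T$ be the subcomplex spanned by the vectors of negative $M$-degree and the $\delta$-cocycles of $M$-degree zero. Taking the $\delta$-class of the component of $M$-degree zero gives a surjection

$$\pi:(T',D)\to(C(E(V)),-d).$$

By Lemma 3.5, both $T/T'$ and $\ker\pi$ are acyclic for $\delta$. Filtering by $S$-degree shows that they are acyclic for $D$. Hence $H(T)\cong H(T')\cong H(E(V))$.

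Both maps commute with the $y_i$. They preserve the forms, because only the components of $M$-degree zero pair nontrivially on $T'$. □

**Proposition 3.7.** *For every ADHM datum $E$, there is an isometry $E(H(E))\cong E$.*

*Proof.* Put $V=H(E)$. Work in $\Lambda\otimes E\otimes S$, with the sign rule that makes the $a_i,b_i$ anticommute with the $\xi_j,\eta_j$. Consider the double complex

$$A_\alpha=\bigoplus_\omega\omega\otimes C[\alpha+\mathbf 1+\operatorname{wt}\omega],\qquad D=\sum_i(a_i+\xi_i)\rho_i+(b_i+\eta_i)\gamma_i.$$

Take the cohomology of $d$ first. Lemmas 3.3 and 3.4 give $H(A_\alpha)=E_\alpha(V)$, compatibly with the $\xi_i$ and $\eta_i$.

Now take the cohomology of $\sum\xi_i\rho_i+\eta_i\gamma_i$ first. On $\Lambda\otimes S$ this cohomology is the line spanned by $\eta_1\cdots\eta_r\otimes1_0$. On $A_\alpha$ it is therefore one copy of $E_\alpha$. The class of $e\in E_\alpha$ lifts to the $D$-cocycle

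$$\zeta(e)=(b_1+\eta_1)\cdots(b_r+\eta_r)(1\otimes e\otimes1_0).$$

So the spectral sequence degenerates, and $\zeta:E_\alpha\to H(A_\alpha)$ is a graded isomorphism.

Clearly $(b_i+\eta_i)\zeta(e)=0$. If $\alpha_i>0$, replacing $1_0$ by $1_{e_i}$ in $\zeta(e)$ gives an element of $A_{\alpha-e_i}$ with coboundary $(a_i+\xi_i)\zeta(e)$. Hence, in cohomology,

$$\xi_i\zeta(e)=(-1)^{r+1}\zeta(a_ie),\qquad\eta_i\zeta(e)=(-1)^{r+1}\zeta(b_ie).$$

Thus $(-1)^{(r+1)|\alpha|}\zeta$ is an isomorphism $E\cong E(V)$ that commutes with the operators.

Let $Q'=Q(G\,\cdot,\cdot)$ be the form pulled back from $E(V)$. Both forms satisfy (D1), so $G$ commutes with the $a_i$ and $b_i$. It then commutes with $\mathbf w_L$, where $L=\sum_{i\ne1}L_i$. Both forms are polarized by $L$, so $G$ is positive and self-adjoint for $Q(\cdot,\mathbf w_L\cdot)$. Its square root is an isometry of data $(E,Q')\to(E,Q)$. □

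3.5. **Ranks and norms.** Put $[k]=q^{k-1}+q^{k-3}+\cdots+q^{1-k}$. Taking Euler characteristics in Lemma 3.4 gives the graded ranks of all monomials in the $x_i$.

**Corollary 3.8.** *Let $E=E(V)$. For every $c\in\mathbb N^r$,*

$$\sum_k\dim(M_c)_k\,q^k=\sum_{\alpha,j}(-q)^{-j}\dim E^j_{\alpha+c}\prod_i[\alpha_i+1].$$

The last assertion of Lemma 2.4, with the metric $h_t$ of $S_\alpha$, gives an exact counterpart of the norm estimates of [7].

**Corollary 3.9.** *Give $E=E(V)$ the inner product defined by any one of the operators in* (D3)*. Give $C(E)$ the metric for which the spaces $E_\alpha\otimes y^\beta$ are orthogonal and*

$$\|e\otimes y^\beta\|_t^2=\frac{\beta!}{(\alpha-\beta)!}\,t^{\alpha-2\beta}\,\|e\|^2.$$

*Then for all $t\in\mathbb R^r_{>0}$, the Hodge norm of $v\in V$ is the least norm of a cocycle representing $v$.*

## 4. Two variables

In this section $r=2$, and we solve the equations (D1)–(D3).

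4.1. **Statement.** Let $R_1$ and $R_2$ be the representations of $\mathrm{SL}_2\times\mathrm{SL}_2$ that [7] attaches to the orderings $(x_1,x_2)$ and $(x_2,x_1)$. In both, the $i$-th factor is the one belonging to $x_i$. Write $R_i=\sum r_i(\alpha)S_\alpha$ in the representation ring $\mathbb Z[U_1,U_2]$, where $U_i=S_{e_i}$.

In $R_1$, the nilpotent of the first factor is $x_1$ itself, and the grading of $V$ is the sum of the two weights (see [5, §6.5]). So $S_\alpha$ contributes $x_1$-strings of length $\alpha_1+1$, centered in the degrees $-\alpha_2,-\alpha_2+2,\dots,\alpha_2$. In other words, $R_i$ records the graded Jordan form of $x_i$.

As in §2.2, we fix the parity $\epsilon$ of the degrees of $V$. Equivalently, the $R_i$ involve only those $\alpha$ with $|\alpha|\equiv\epsilon \pmod 2$.

Suppose that (1.3) holds with $P=\sum p(\alpha)S_\alpha$ and $p\ge0$. Extend $p$ by zero to $\mathbb Z^2$. Let $W$ be a $\mathbb Z^2$-graded inner product space with

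$$\dim W_\alpha=r_1(\alpha)\quad(\alpha\in\mathbb N^2),\qquad\dim W_{(-1,l)}=p(0,l),$$

and with no other components. Let $K$ be its group of graded isometries.

We also use the coordinates $\lambda=\alpha_1-\alpha_2$ and $\mu=\alpha_1+\alpha_2$. Both have parity $\epsilon$ on $W$. Let $\mathcal U=1+\mathfrak n$, where $\mathfrak n\subset\operatorname{End}W$ consists of the maps that strictly increase both $\lambda$ and $\mu$. For $\lambda,\mu$ of parity $\epsilon+1$, let $p_{\lambda\mu}$ be the value of $p$ at $(\lambda,\mu)$, and define two flags in $W$ by

$$\mathcal F_\mu=W_{\mu'<\mu},\qquad\mathcal G_\lambda=W_{\lambda'<\lambda}.$$

Here a subscript selects the components whose coordinates $(\lambda',\mu')$ satisfy it. Put

$$Z=\{g\in\mathcal U\mid\dim(g\mathcal F_\mu\cap\mathcal G_\lambda)=\dim(\mathcal F_\mu\cap\mathcal G_\lambda)-p_{\lambda\mu}\ \text{ for all }\lambda,\mu\}.$$

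**Theorem 4.1.** *Let $R_1,R_2$ be representations of $\mathrm{SL}_2\times\mathrm{SL}_2$ of parity $\epsilon$.*

(a) *They come from a Lefschetz module over $\Bbbk$ if and only if* (1.3) *holds for a true representation $P$.*

(b) *In that case $Z$ is the set of $\Bbbk$-points of a smooth irreducible variety. The isometry classes of such modules are in bijection with the orbits of $K$ acting on $Z$ by conjugation.*

4.2. **The ADHM equations.** Let $E$ be a datum. Write $P_\alpha=E_\alpha^{-1}$, $p(\alpha)=\dim P_\alpha$ and $e(\alpha)=\dim E^0_\alpha$. The space $E^1_\alpha$ is dual to $P_\alpha$.

Apply Corollary 3.8 with $c=(c_1,0)$. Descending induction on $c_1$ gives, for each $\alpha_1$,

$$\sum_{\alpha_2}r_1(\alpha)[\alpha_2+1]=\sum_{\alpha_2}\big(e(\alpha)-[2]\,p(\alpha)\big)[\alpha_2+1].$$

This identity and its analog for $x_2$ say that, for $\alpha\in\mathbb N^2$,

$$\begin{aligned}r_1(\alpha)&=e(\alpha)-p(\alpha+e_2)-p(\alpha-e_2),\\ r_2(\alpha)&=e(\alpha)-p(\alpha+e_1)-p(\alpha-e_1).\end{aligned}\tag{4.2}$$

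Subtraction proves that (1.3) is necessary. It also shows that $(R_1,R_2)$ and $(e,p)$ determine each other.

From now on $P$ denotes the graded space $\bigoplus P_\alpha$. By (D1), the datum is determined by the four maps $a_i,b_i:P\to E^0$. Condition (D3) says that $Q$ is positive definite on $E^0$ and that $b_1,b_2$ are injective, because $Q(v,L_iv)=\|b_iv\|^2$ for $v\in P$.

We remove the exception in (D2) as follows. Adjoin $E^0_{(-1,l)}=P_{(0,l)}$, let $a_1$ be the identity map to it, and choose its metric so that $\|a_1v\|=\|b_1v\|$. Adjoin $E^0_{(l,-1)}$ in the same way. Then (D2) and (D3) become

$$a_i^*b_i=0,\qquad a_i^*a_i=b_i^*b_i>0,\qquad a_1^*b_2=-a_2^*b_1,\qquad b_1^*b_2=a_2^*a_1,$$

with adjoints taken for any graded inner product on $P$.

Choose the inner product with $b_2^*b_2=1$. The equations for $i=2$ give an orthogonal decomposition $E^0=b_2P\oplus a_2P\oplus W$. By (4.2), $W$ has the dimensions listed in §4.1. The two mixed equations say that

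$$b_1=b_2B_1+a_2B_2+J,\qquad a_1=-b_2B_2^*+a_2B_1^*+I^*$$

for maps $B_1,B_2:P\to P$, $I:W\to P$ and $J:P\to W$. In the coordinates $(\lambda,\mu)$, these maps have degrees $(2,0)$, $(0,2)$, $(1,1)$ and $(1,1)$. The equations for $i=1$ are now the ADHM equations

$$[B_1,B_2]+IJ=0,\tag{4.3}$$

$$[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=0,\tag{4.4}$$

together with the *regularity* conditions

$$\ker B_1\cap\ker B_2\cap\ker J=0,\qquad\operatorname{im}B_1+\operatorname{im}B_2+\operatorname{im}I=P.$$

The $B_i$ raise $\alpha_1$, so they are jointly nilpotent. Regularity therefore means that no nonzero $B$-stable subspace lies in $\ker J$, and no proper one contains $\operatorname{im}I$.

These steps are reversible. Indeed, for a regular solution with the given dimensions, the injections $P_{(0,l)}\to E^0_{(-1,l)}$ and $P_{(l,0)}\to E^0_{(l,-1)}$ are bijective. So the modules of Theorem 4.1(b) correspond to the regular graded solutions of (4.3) and (4.4) with $\dim P_\alpha=p(\alpha)$, up to graded isometries of $P$ and $W$.

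4.3. **Solving the equations.** The first step is the argument of Kempf and Ness [13].

**Lemma 4.5.** *For a regular graded solution of* (4.3)*, there is a unique graded inner product on $P$ for which* (4.4) *holds.*

*Proof.* Equation (4.4) describes the critical points of $\|B_1\|^2+\|B_2\|^2+\|I\|^2+\|J\|^2$ on the symmetric space of graded inner products. Along a geodesic this function is

$$\sum_i\|e^{sA}B_ie^{-sA}\|^2+\|e^{sA}I\|^2+\|Je^{-sA}\|^2,$$

with $A$ self-adjoint. This is a sum of exponentials in $s$ with nonnegative coefficients.

Suppose it is bounded as $s\to+\infty$. Then the eigenspaces of $A$ with eigenvalues $\le0$ span a $B$-stable subspace containing $\operatorname{im}I$. Those with eigenvalues $<0$ span a $B$-stable subspace of $\ker J$. Regularity gives $A=0$.

So the function is strictly convex and tends to infinity along every ray. It has exactly one critical point. □

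Put $X=1-B_1$ and $Y=1-B_2$.

**Lemma 4.6.** *Fix $W$, and let $P$ vary over finite-dimensional $\mathbb Z^2$-graded spaces. The formula*

$$g=1+JY^{-1}X^{-1}I$$

*gives a bijection from the isomorphism classes of regular graded solutions of* (4.3) *to $\mathcal U$.*

*Proof.* The component of $g$ of degree $(2k+2,2l+2)$ is $g_{kl}=JB_2^lB_1^kI$. Given any $g\in\mathcal U$, define operators on $\tilde P=\Bbbk[z_1,z_2]\otimes W$ by

$$Iw=w,\qquad B_2=z_2,\qquad J(z_2^lz_1^kw)=g_{kl}w,$$

$$B_1(z_1^kw)=z_1^{k+1}w,\qquad B_1(z_2v)=z_2B_1v-IJv.$$

They satisfy (4.3). The largest $B$-stable subspace of $\ker J$ is graded and contains all components with $\alpha_1$ large. The quotient by it is a finite-dimensional regular solution with invariant $g$.

Let $P$ be any regular solution with invariant $g$. The map $z_2^lz_1^kw\mapsto B_2^lB_1^kIw$ from $\tilde P$ to $P$ commutes with $I$, $J$ and $B_2$. By induction on $l$, it commutes with $B_1$. Regularity shows that it is onto, and that its kernel is the subspace just described. □

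**Lemma 4.7.** *For the solution with invariant $g$, the component of $P$ at $(\lambda,\mu)$ has dimension*

$$\dim(\mathcal F_\mu\cap\mathcal G_\lambda)-\dim(g\mathcal F_\mu\cap\mathcal G_\lambda).$$

*Proof.* By (4.3) there is a complex $\mathcal K$, in degrees $-1,0,1$,

$$P\xrightarrow{\ (X,Y,J)\ }P\oplus P\oplus W\xrightarrow{\ (-Y,X,I)\ }P.$$

It has the subcomplexes

$$\begin{aligned}\mathcal K'&:\ P_{\lambda'<\lambda}\to P_{\lambda'\le\lambda}\oplus P_{\lambda'<\lambda}\oplus\mathcal G_\lambda\to P_{\lambda'\le\lambda},\\ \mathcal K''&:\ P_{\mu'<\mu}\to P_{\mu'<\mu}\oplus P_{\mu'\le\mu}\oplus\mathcal F_\mu\to P_{\mu'\le\mu}.\end{aligned}$$

The operators $X$ and $Y$ are invertible, $Y$ preserves $\lambda'$, and $X$ preserves $\mu'$. So all three complexes have only $H^0$.

The map $(v_1,v_2,w)\mapsto w-JY^{-1}v_2$ identifies $H^0(\mathcal K)$ with $W$. The cocycles $(Y^{-1}Iw,0,w)$ show that it identifies $H^0(\mathcal K')$ with $\mathcal G_\lambda$. The cocycles $(0,-X^{-1}Iw,w)$ show that it identifies $H^0(\mathcal K'')$ with $g\mathcal F_\mu$.

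The quotient $\mathcal K/(\mathcal K'+\mathcal K'')$ begins with $P_{\lambda'\ge\lambda,\,\mu'\ge\mu}$. For a cocycle in this term, the part with the largest $\alpha_1$ is killed by $B_1$, $B_2$ and $J$. By regularity the quotient has $H^{-1}=0$. Hence $H^0(\mathcal K'+\mathcal K'')$ injects into $W$, and the Mayer–Vietoris sequence gives

$$H^0(\mathcal K'\cap\mathcal K'')\cong g\mathcal F_\mu\cap\mathcal G_\lambda.$$

The first map of $\mathcal K'\cap\mathcal K''$ is injective. The second is onto, by induction on $\alpha_1$ and the equality $P=\operatorname{im}B_1+\operatorname{im}B_2+\operatorname{im}I$. So $\dim H^0$ is the Euler characteristic. This equals $\dim(\mathcal F_\mu\cap\mathcal G_\lambda)$ minus the dimension of $P$ at $(\lambda,\mu)$. □

4.4. **Proof of Theorem 4.1.** Section 4.2 and Lemmas 4.5–4.7 give the bijection with $Z/K$. It remains to show that $Z$ is smooth, irreducible and nonempty whenever $p\ge0$.

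Consider the table $D_{\lambda\mu}=\dim(\mathcal F_\mu\cap\mathcal G_\lambda)-p_{\lambda\mu}$. Its mixed second difference at a site $\alpha$ of parity $\epsilon$ is

$$\dim W_\alpha-p(\alpha+e_1)-p(\alpha-e_1)+p(\alpha+e_2)+p(\alpha-e_2).$$

By (1.3), this equals $r_2(\alpha)$ on $\mathbb N^2$. It equals $p(l,0)$ at $(l,-1)$, and it vanishes elsewhere. All these numbers are nonnegative, so $D$ is the table of intersection dimensions of the two coordinate flags of some bigraded space. Since $p$ has finite support, those flags have the same types as $\mathcal F$ and $\mathcal G$. Hence there is a flag $\mathcal F'$ in $W$, of the same type as $\mathcal F$, with $\dim(\mathcal F'_\mu\cap\mathcal G_\lambda)=D_{\lambda\mu}$.

Let $\Pi\subset\mathrm{GL}(W)$ be the stabilizer of $\mathcal G$. We use the classical description of the Bruhat order ([10, §10.5], [15, §4]). The $\Pi$-orbits of flags of a fixed type are distinguished by their tables. One orbit lies in the closure of another if and only if its table is entrywise at least as large. Since $p\ge0$, the flag $\mathcal F$ lies in the closure of $O=\Pi\mathcal F'$.

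Let $\mathcal N$ be the unipotent group of those $g$ for which $g-1$ strictly increases $\mu$. Then $\mathcal N\mathcal F\cong\mathcal N$ is a Zariski open neighborhood of $\mathcal F$. Multiplication is an isomorphism of varieties $(\mathcal N\cap\Pi)\times\mathcal U\to\mathcal N$. Therefore

$$O\cap\mathcal N\mathcal F\cong(\mathcal N\cap\Pi)\times Z.$$

The left side is a nonempty open subset of the smooth irreducible variety $O$. It has $\Bbbk$-points, because $\Pi(\Bbbk)$ is Zariski dense in $\Pi$. □

4.5. **Faces and orderings.** Return to a two-variable orbit of weight $n$, and let $R_i^m$ be the representations on $V(m)$. The face $N_1$ carries the mixed Hodge structure of $e^{\mathbf iN_2}F$ with the weight filtration of $N_1$. A vector of weight $(k,l)$ in $R_1^m$ contributes to the Hodge diamonds of this face and of the interior at

$$\Big(\frac{n+k+l-m}2,\ \frac{n+k-l+m}2\Big)\quad\text{and}\quad\Big(\frac{n+k+l-m}2,\ \frac{n+k+l+m}2\Big),$$

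respectively. For $m>0$ it also contributes at the mirror images of these points. The diamond of the face $N_2$ is read from $R_2^m$ in the same way, with $k$ and $l$ exchanged. Theorem 4.1 and §2.2 give the following.

**Corollary 4.8.** *A triple of Hodge diamonds occurs for $(N_1,N_2,N_1+N_2)$ in weight $n$ if and only if it is obtained by this rule from finitely many pairs $(R_1^m,R_2^m)$, $m\ge0$, of parity $n+m$, each satisfying* (1.3) *with $P$ a true representation.*

Now let $r$ be arbitrary. As before, label each factor of $\mathrm{SL}_2^r$ by its variable.

**Corollary 4.9.** *Let $R$ be the representation for the ordering $(x_1,\dots,x_r)$. Let $R'$ be the representation for the ordering with $x_i$ and $x_{i+1}$ exchanged. Then $R-R'=(U_i-U_{i+1})\otimes P$ for a true representation $P$ of $\mathrm{SL}_2^r$.*

*Proof.* The weight filtrations of $x_1+\cdots+x_l$ with $l\ne i$ are common to both orderings. Let $V'$ be the associated multigraded space. Apply the $\mathrm{SL}_2$-orbit theorem [7, Theorem 4.20] to

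$$(x_1,\dots,x_{i-1},\ t_1x_i+t_2x_{i+1},\ x_{i+2},\dots,x_r),\qquad t_1,t_2>0.$$

It shows that the induced operators on $V'$ belong to commuting polarized $\mathfrak{sl}_2$-actions. Hence $V'=\bigoplus_\beta V'_\beta\otimes S_\beta$, where $S_\beta$ involves the other $r-2$ variables and $V'_\beta$ is a Lefschetz module in $x_i,x_{i+1}$.

The operator induced by $x_i$ is the nilpotent of its factor in $R$, and the operator induced by $x_{i+1}$ is the nilpotent of its factor in $R'$ [5, Theorem 6.22 and Lemma 6.24]. So $R=\sum R_1(V'_\beta)\boxtimes S_\beta$ and $R'=\sum R_2(V'_\beta)\boxtimes S_\beta$. Apply Theorem 4.1(a) to each $V'_\beta$. □

## 5. Examples

*Example* 5.1 (One variable). Here (D3) forces $E=E^0$, so $d=0$. Theorem 3.2 is the decomposition into $N$-strings, and the numbers $\dim E_\alpha$ give the Young diagram.

*Example* 5.2 (Weight one). A module in degrees $\pm1$ is a tuple of semidefinite forms $A_i$ on $\Bbbk^g$ with positive definite sum. Its datum has $E^0_{e_i}=\Bbbk^g/\ker A_i$. The space $E_0^{-1}$ is the orthogonal complement of $\Bbbk^g$ in $\bigoplus_iE^0_{e_i}$. In this case Theorem 3.2 amounts to writing each $A_i$ as a sum of squares.

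*Example* 5.3 (Weight two). As in [5, §4], let

$$a=\dim V^{2,2},\qquad a+b=\dim V^{1,1},\qquad c=\dim V^{2,1}.$$

Let $s_i$ be the rank of $N_i^2$. Let $s_i'$ and $c_i$ be the ranks of $N_i$ on $V^{2,2}$ and on $V^{2,1}$. On $V(0)$,

$$R_1=s_1S_{(2,0)}+(s_1'-s_1)S_{(1,1)}+(a-s_1')S_{(0,2)}+(b-s_1'+s_1)S_{(0,0)},$$

and $R_2$ is given by the symmetric formula. Division by $U_1-U_2$ gives

$$P=(s_1+s_2'-a)U_1+(s_1'+s_2-a)U_2.$$

On $V(1)$ it gives $P=c_1+c_2-c$.

Each face separately must satisfy $0\le s_i\le s_i'\le\min(a,s_i+b)$ and $0\le c_i\le c$. Two such faces lie on a common cone with the given interior if and only if

$$s_1+s_2'\ge a,\qquad s_1'+s_2\ge a,\qquad c_1+c_2\ge c.$$

*Example* 5.4 (Hodge numbers $(1,2,2,1)$). Take $R_1=S_{(2,1)}$ and $R_2=S_{(1,2)}$. Then $P=U_1U_2+1$, the space $W$ has dimension two, and $Z=\mathbb R^\times$. So there is exactly one such orbit up to rescaling the $N_i$. It is the cohomology of the flag variety of $\mathbb C^3$ with its nef cone.

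Exchanging $R_1$ and $R_2$ changes the sign of $P$. The exchanged pair therefore does not occur, although each of its two faces occurs separately.
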